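\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}
\newcommand{\BB}{\mathbb B}
\newcommand{\BX}{\mathbb X}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\CO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\MMaps}{\mathbf{Maps}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[A finite model for the interpolation space]{A finite model for the interpolation space of a $\Gm$-action}
\author{Claude}
\date{Autonomous unpublished manuscript}


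\begin{abstract}
To a $\Gm$-action on an algebraic space $Z$ of finite type over a field, V.~Drinfeld attached the functor $\wt Z$ of equivariant maps from the hyperbolas $\tau_1\tau_2=t$ to $Z$. We show that for large $n$ such a map is the same as a $\mu_{2n}$-equivariant map from the finite subscheme $\tau_1^n=\tau_2^n$ of the hyperbola. So $\wt Z$ is a fixed locus in a Weil restriction.

This gives a short constructive proof of Drinfeld's representability theorems for $\wt Z$ and for the attractor, in their full generality. It uses no Artin approximation, deformation theory, or Tannaka duality.
\end{abstract}

\subjclass[2020]{Primary 14L30; Secondary 14A20}
\keywords{Torus action, algebraic space, attractor, interpolation, Weil restriction}

\maketitle

\tableofcontents

\section*{Introduction}

\subsection{The goal of this article}
Throughout, $k$ is an arbitrary field and $Z$ is an algebraic $k$-space of finite type with a $\Gm$-action. It is quasi-separated by convention, but it may be non-separated, non-normal, or non-reduced.

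In \cite{Dr}, Drinfeld introduced a space $\wt Z$ over $\BA^1$ which degenerates $Z$ to the fiber product of its attractor and repeller. It is the geometric basis of the proof of Braden's theorem in \cite{DG}. Drinfeld proved that $\wt Z$ is an algebraic space by M.~Artin's method, and asked for a simpler and more constructive argument \cite[Subsect.~0.3.2]{Dr}. Our goal is to give one. We write down an algebraic space of finite type and check that it represents $\wt Z$.

\subsection{The representability theorems}

\subsubsection{The spaces $\wt Z$, $Z^+$, and $Z^0$}
Regard $\BX:=\Spec k[\tau_1,\tau_2]$ as a scheme over $\BA^1=\Spec k[t]$ via $t=\tau_1\tau_2$, and let $\lambda\in\Gm$ send $(\tau_1,\tau_2)$ to $(\lambda\tau_1,\lambda^{-1}\tau_2)$. For a scheme $S$ over $\BA^1$ put $\BX_S:=\BX\times_{\BA^1}S$. The \emph{interpolation space} $\wt Z$ is defined by
\[
\Maps_{\BA^1}(S,\wt Z):=\Maps^{\Gm}(\BX_S,Z).
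\]
The \emph{attractor} $Z^+$ and the \emph{space of fixed points} $Z^0$ are defined on $k$-schemes by
\[
\Maps(S,Z^+):=\Maps^{\Gm}(\BA^1\times S,Z),\qquad \Maps(S,Z^0):=\Maps^{\Gm}(S,Z),
\]
where $\Gm$ acts on $\BA^1$ by dilations and trivially on $S$. Evaluation at $0\in\BA^1$ gives $q^+:Z^+\to Z^0$.

\begin{thm}[Drinfeld {\cite[Theorems 2.2.2 and 1.4.2]{Dr}}]\label{t:Drinfeld}
\hfill

(i) $\wt Z$ is an algebraic $k$-space of finite type.

(ii) So are $Z^+$ and $Z^0$, and the morphism $q^+$ is affine.
\end{thm}

\subsection{The finite model}
Fix $n\ge 1$, and let $\BB\subset\BX$ be the curve $\tau_1^n=\tau_2^n$. It is finite and flat over $\BA^1$ and stable under $\mu_{2n}\subset\Gm$. Put $\BB_S:=\BB\times_{\BA^1}S$ and define $Y_n$ by
\[
\Maps_{\BA^1}(S,Y_n):=\Maps^{\mu_{2n}}(\BB_S,Z).
\]
This is a fixed locus in a Weil restriction, so it is an algebraic space of finite type. Our main result (Theorem~\ref{t:main}) says that \emph{the restriction morphism $\wt Z\to Y_n$ is an isomorphism for all large $n$.} The bound on $n$ is explicit.

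Here is the reason. As a $k[t]$-module, $\CO(\BX)$ contains each character of $\Gm$ once, and $\CO(\BB)$ contains each character of $\mu_{2n}$ once. Restriction to $\BB$ identifies the corresponding summands for the weights between $-n$ and $n$. On the other hand, the completed local rings of $Z$ at its fixed points have generators and relations of bounded weights. So for large $n$, an equivariant map from $\BB$ extends uniquely to the formal neighborhood of the origin in $\BX$.

Since $Y_n$ is known in advance to be algebraic, no charts have to be constructed. It is enough to compare the two functors on complete local rings, and faithfully flat descent does the rest.

\subsection{Other proofs of the representability theorems}

\subsubsection{The known proofs}
Drinfeld proves the two parts of Theorem~\ref{t:Drinfeld} separately. For $Z^+$ he represents a formal version of the functor and applies Artin approximation. For $\wt Z$ he uses the result on $Z^+$, an obstruction calculation which gives pro-representability and openness of formal \'etaleness, an effectivity statement, and Artin's algebraization theorem.

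Halpern-Leistner and Preygel \cite{HP} obtain algebraicity from a general theorem on mapping stacks, which rests on Artin's criteria and Tannaka duality. Alper, Hall, and Rydh \cite[Sect.~5]{AHR} give a short deduction of Drinfeld's results from their theorems on the local structure of stacks and on equivariant Hom stacks. The work then lies in those theorems, whose proofs use deformation theory, coherent completeness, Tannaka duality, and an equivariant form of Artin algebraization. The treatments of attractors by Richarz \cite{Ri} and by Jelisiejew and Sienkiewicz \cite{JS} need equivariant affine \'etale charts, which for general $Z$ come from \cite{AHR}. All these works go well beyond Theorem~\ref{t:Drinfeld} (to stacks, other groups, or other bases), and we do not recover their generalizations.

The proof below uses none of these tools. Apart from standard commutative algebra and the foundations of algebraic spaces, it quotes three facts: fpqc descent for morphisms, existence of Weil restrictions along finite flat morphisms, and formal gluing of morphisms. None of them involves a group action, and each is also used in \cite{Dr}.

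\subsubsection{What is borrowed}
Section~\ref{s:extension} is a streamlined form of Drinfeld's effectivity argument \cite[Subsects.~4.7 and 5.5]{Dr}. The ideas of showing that $\tau_1^{-1}\cdot\hat f$ is constant, of studying the \'etale locus of an equalizer, and of gluing by Moret-Bailly's theorem are his. We shorten the argument by working with the abstract group $k^\times$, which, unlike $\Gm$, acts on the spectra of the completed rings. Drinfeld also uses the Weil restriction along the line $\tau_1=\tau_2$, once representability is known, to prove that $\wt Z$ is a scheme if $Z$ is.

Replacing a torus by a large finite subgroup is a familiar device in the study of fixed points. The points of $Y_n$ over $t=0$ resemble Yasuda's twisted jets \cite{Ya}, and the reduction to finitely many weights is in the spirit of Haiman and Sturmfels \cite{HS}. To our knowledge, the isomorphism $\wt Z\simeq Y_n$ is new.

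\subsection{Organization of the paper}
In Section~\ref{s:model} we study $Y_n$, state Theorem~\ref{t:main}, and deduce Theorem~\ref{t:Drinfeld} from it. In Section~\ref{s:proof} we prove Theorem~\ref{t:main} modulo Proposition~\ref{p:extension}. That proposition is proved in Section~\ref{s:extension}.

\subsection{Some conventions and recollections}

\subsubsection{Groups and weights}
We regard $\mu_l$ as a group scheme, possibly non-reduced, and $k^\times$ as an abstract group. A function $a$ has \emph{weight} $i$ if $a(\lambda x)=\lambda^ia(x)$.

\subsubsection{Algebraic spaces}\label{sss:spaces}
As in \cite{Dr} and \cite{LM}, algebraic spaces are quasi-separated. So the diagonal of $Z$ is a schematic monomorphism of finite type, and algebraic $k$-spaces of finite type are closed under equalizers. The functor $R\mapsto Z(R)$ on $k$-algebras commutes with filtered colimits and is an fpqc sheaf \cite[Th\'eor\`eme A.4]{LM}. These two properties pass at once to $\wt Z$ and $Y_n$.

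An algebraic $k$-space of finite type has a dense open subscheme \cite[Ch.~II, \S6]{Kn}. By Noetherian induction, every field-valued point of $Z$ factors through a locally closed subspace which is an affine scheme.

\subsubsection{Completed local rings}\label{sss:local}
Suppose that $k$ is algebraically closed, and let $z\in Z(k)$. We write $\wh\CO_z$ for the completed local ring of an \'etale chart at a point over $z$, and $\fm_z$ for its maximal ideal. Let $D$ be a complete Noetherian local $k$-algebra. By Hensel's lemma, local $k$-homomorphisms $\wh\CO_z\to D$ correspond bijectively to morphisms $\Spec D\to Z$ whose restriction to the closed point factors through $z$. If $z$ is fixed, then $\Gm$ acts on its infinitesimal neighborhoods $\Spec\wh\CO_z/\fm_z^j\subset Z$.

\subsubsection{Weil restriction}\label{sss:Weil}
Let $T\to S$ be a finite flat morphism of $k$-schemes of finite type. Then the functor
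\[
\MMaps_S(T,Z):\ S'\mapsto\Maps(T\times_SS',Z)
\]
is an algebraic space of finite type over $S$, and it is affine over $S$ if $Z$ is affine \cite[Theorem~3.7, Propositions 3.5 and 3.8]{Ry}. The proof is elementary: the affine case is a computation in coordinates, and an \'etale cover of $Z$ by an affine scheme $U$ gives an \'etale cover by $\MMaps_S(T,U)$.

\section{The space $Y_n$}\label{s:model}

\subsection{The curve $\BB$}
Let $R$ be a $k[t]$-algebra. Then $\BX_R=\Spec A$ and $\BB_R=\Spec C$, where
\[
A:=R[\tau_1,\tau_2]/(\tau_1\tau_2-t),\qquad C:=A/(\tau_1^n-\tau_2^n).
\]
For $i\ge0$ put $e_i:=\tau_1^i$ and $e_{-i}:=\tau_2^i$. The elements $e_i$, $i\in\BZ$, form an $R$-basis of $A$, and $e_i$ has weight $i$. The action of $\mu_{2n}$ makes $C$ a $\BZ/2n\BZ$-graded algebra. Let $C_{\bar\imath}$ be its component of degree $i\bmod 2n$.

\begin{lem}\label{l:basis}
For $|i|\le n$ the map $Re_i\to C_{\bar\imath}$ is bijective. In particular, $C$ is a free $R$-module of rank $2n$.
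\end{lem}

\begin{proof}
The kernel of $A\to C$ is spanned over $R$ by the elements
\[
(e_n-e_{-n})e_j=
\begin{cases}
e_{j+n}-t^{\min(j,n)}e_{j-n}, & j\ge0,\\
-e_{j-n}+t^{\min(-j,n)}e_{j+n}, & j<0.
\end{cases}
\]
Order the basis as $e_0,e_{-1},e_1,e_{-2},e_2,\dots$. In both lines the first term is the leading one. Up to sign, these leading terms run once through the $e_i$ with $i\ge n$ or $i<-n$. Hence the $e_i$ with $-n\le i<n$ form a basis of $C$. There is one of them in each degree, and $e_n=e_{-n}$ in $C$.
\end{proof}

The fiber $\BB_0$ over $t=0$ is an infinitesimal thickening of the origin, because $\tau_1^{n+1}=\tau_2^{n+1}=0$ on it.

\subsection{The restriction morphism}
Let $\rho:\wt Z\to Y_n$ be given by restriction from $\BX_S$ to $\BB_S$.

\begin{lem}\label{l:Y}
(i) $Y_n$ is an algebraic $k$-space of finite type.

(ii) The morphism $\rho$ is an isomorphism over $\BA^1-\{0\}$.
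\end{lem}

\begin{proof}
(i) $Y_n$ is the equalizer of the two morphisms
\[
\MMaps_{\BA^1}(\BB,Z)\rightrightarrows\MMaps_{\BA^1}(\mu_{2n}\times\BB,Z)
\]
which send $g$ to $(\zeta,b)\mapsto g(\zeta b)$ and to $(\zeta,b)\mapsto\zeta g(b)$. Now use Lemma~\ref{l:basis} and Subsect.~\ref{sss:Weil}.

(ii) If $t$ is invertible on $S$, then $\tau_1$ identifies $\BX_S$ with $\Gm\times S$, and $\BB_S$ with the $\mu_{2n}$-torsor $\tau_1^{2n}=t^n$. We may work fppf locally on $S$ and assume that this torsor has a section. Evaluation at the section identifies both $\Maps^{\Gm}(\BX_S,Z)$ and $\Maps^{\mu_{2n}}(\BB_S,Z)$ with $Z(S)$.
\end{proof}

\subsection{Two constants attached to $Z$}

\begin{lem}\label{l:constants}
Suppose that $k$ is algebraically closed. There are integers $c,d\ge1$ with the following properties.

(i) The stabilizer of each $z\in Z(k)$ is either $\Gm$ or $\mu_l$ with $l\le c$. In the first case, the weights of $\fm_z/\fm_z^2$ lie in $[-c,c]$.

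(ii) For each $z\in Z(k)$, the kernel of $\Sym(\fm_z/\fm_z^2)\to\gr\wh\CO_z$ is generated in degrees $\le d$.
\end{lem}

\begin{proof}
(i) The group $\Gm$ acts on $TZ:=\MMaps_k(\Spec k[\varepsilon]/(\varepsilon^2),Z)$. Pull back its family of stabilizers to an affine \'etale cover of $TZ$. This gives a morphism between $k$-schemes of finite type. The finite fibers of such a morphism have bounded length, by Zariski's main theorem applied to a finite affine cover of the quasi-finite locus. Let $c$ be a bound.

The stabilizer of a $k$-point is a subgroup scheme of $\Gm$, so it is $\Gm$ or some $\mu_l$. Now $z$ has the same stabilizer as the zero vector at $z$. If $z$ is fixed, a nonzero tangent vector at $z$ of weight $w\ne0$ has stabilizer $\mu_{|w|}$. Both claims follow.

(ii) The action plays no role here, so we may replace $Z$ by an affine \'etale cover $U$. By Noetherian induction, it suffices to find a bound on a dense open subset of a given integral closed subscheme $T\subset U$. Let $I\subset P:=\CO(T\times U)$ be the ideal of the graph of $T\to U$, and put $G:=\bigoplus_j I^j/I^{j+1}$. This is a finitely generated $\CO(T)$-algebra, so after shrinking $T$ it is flat. Then each $P/I^j$ is flat over $T$, and therefore the fiber of $G$ at $z\in T(k)$ is $\gr\wh\CO_z$. The kernel of the surjection $\Sym_{\CO(T)}(I/I^2)\to G$ has finitely many homogeneous generators. Their images generate the kernel on every fiber.
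\end{proof}

\subsection{The main result}

\begin{thm}\label{t:main}
Let $c,d$ be as in Lemma~\ref{l:constants} for $Z\otimes_k\bar k$. If $n\ge cd$, then $\rho:\wt Z\to Y_n$ is an isomorphism.
\end{thm}

The proof occupies Sections \ref{s:proof} and \ref{s:extension}.

\begin{rem}
For smooth $Z$ one can take $d=1$. In general the bound cannot be lowered. Indeed, let $Z=\Spec k[x]/(x^d)$, where $d\ge2$ and $x$ has weight $c$. The fiber of $\wt Z$ over $t=0$ is $Z$, while that of $Y_{cd-1}$ is $\BA^1$.
\end{rem}

\subsection{Proof of Theorem~\ref{t:Drinfeld}}
Take $n\ge cd$. Statement (i) follows from Theorem~\ref{t:main} and Lemma~\ref{l:Y}(i).

For (ii), consider the fiber $\wt Z_0$ over $t=0$. It classifies equivariant maps from the coordinate cross $\BX_0$. The origin and the $\tau_1$-axis are equivariant retracts of $\BX_0$. So each of $Z^0$ and $Z^+$ is the equalizer of the identity and an idempotent endomorphism of $\wt Z_0$. Hence both are algebraic spaces of finite type.

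Let $q:\wt Z_0\to Z^0$ be evaluation at the origin. It restricts to $q^+$ on $Z^+$, and the idempotent defining $Z^+$ is a morphism over $Z^0$. It therefore suffices to show that $q$ is affine: then $q$ is separated, so $Z^+$ is closed in $\wt Z_0$.

Put $H:=\MMaps_k(\BB_0,Z)$, and map $H$ to $Z$ by evaluation at the origin. For $U\to Z$ \'etale we have $H\times_ZU=\MMaps_k(\BB_0,U)$, since $\BB_0$ is an infinitesimal thickening of the origin. So $H\to Z$ is affine. The group $\mu_{2n}$ acts by conjugation on $H\times_ZZ^0$ over $Z^0$, and by Theorem~\ref{t:main} the fixed locus is $\wt Z_0$. This locus is the closed subspace cut out by the homogeneous functions of nonzero degree in $\BZ/2n\BZ$. Thus $q$ is affine. \qed

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\subsection{Plan}
Both $\wt Z$ and $Y_n$ are fpqc sheaves, and their formation commutes with field extension. So \emph{from now on we assume that $k$ is algebraically closed.} We first reduce the theorem to points with values in a complete local ring $R$. Then we extend a map from $\BB_R$ to the completion of $\BX_R$ at the origin, and from there to $\BX_R$.

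\subsection{Reduction to complete local rings}

\begin{lem}\label{l:criterion}
Let $F\to G$ be a morphism of fpqc sheaves on $k$-algebras, both of which commute with filtered colimits. Suppose that $F(R)\to G(R)$ is bijective for every complete Noetherian local $k$-algebra $R$ with residue field $k$. Then $F\to G$ is an isomorphism.
\end{lem}

\begin{proof}
Let $S$ be an affine $k$-scheme of finite type, and let $s$ run through its closed points. Two elements of $F(S)$ with the same image in $G(S)$ agree over $\wh\CO_{S,s}$. By faithful flatness they agree over $\CO_{S,s}$, and hence near $s$. So they are equal. Passing to colimits, we see that $F(R)\to G(R)$ is injective for \emph{every} $k$-algebra $R$.

Now let $y\in G(S)$. Over $\wh\CO_{S,s}$ it has a lift to $F$. The two pullbacks of this lift to $\wh\CO_{S,s}\otimes_{\CO_{S,s}}\wh\CO_{S,s}$ have the same image in $G$, so they coincide. Thus the lift descends to $\CO_{S,s}$, and then spreads out to a lift of $y$ near $s$. These local lifts glue, by injectivity. Passing to colimits again finishes the proof.
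\end{proof}

By Lemmas \ref{l:criterion} and \ref{l:Y}(ii), it remains to prove that the map
\begin{equation}\label{e:goal}
\Maps^{\Gm}(\BX_R,Z)\to\Maps^{\mu_{2n}}(\BB_R,Z)
\end{equation}
is bijective when $(R,\fm)$ is a complete Noetherian local $k$-algebra with residue field $k$ and $t\in\fm$. \emph{We fix such $R$ and $t$ for the rest of the article.}

\subsection{Weights in complete local rings}

\subsubsection{Homogeneous components}\label{sss:components}
Let $(\Lambda,\mathfrak n)$ be a complete Noetherian local $k$-algebra with residue field $k$, equipped with compatible $\Gm$-actions on the algebras $\Lambda/\mathfrak n^j$. Then $k^\times$ acts on $\Lambda$, and each $a\in\Lambda$ is uniquely a convergent sum $\sum_{i\in\BZ}a_i$ with $a_i$ of weight $i$.

\emph{A $k^\times$-stable ideal $I\subset\Lambda$ which contains $a$ contains every $a_i$.} Indeed, $k$ is infinite, so the image of $I$ in $\Lambda/\mathfrak n^j$ is a graded subspace. Hence $a_i\in\bigcap_j(I+\mathfrak n^j)=I$.

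\begin{lem}\label{l:presentation}
Let $z\in Z(k)$ be a fixed point. There is a $k^\times$-equivariant isomorphism
\[
\wh\CO_z\simeq k[[x_1,\dots,x_r]]/(p_1,\dots,p_s)
\]
in which all $x_j$ and $p_l$ are homogeneous, with weights in $[-cd,cd]$.
\end{lem}

\begin{proof}
Choose homogeneous $x_j\in\fm_z$ which give a basis of $\fm_z/\fm_z^2$. Their weights lie in $[-c,c]$. The kernel $I$ of the surjection $k[[x_1,\dots,x_r]]\to\wh\CO_z$ is $k^\times$-stable. By Lemma~\ref{l:constants}(ii), its ideal of initial forms is generated by the initial forms of finitely many elements of $I$ of order $\le d$.

Replace each of these elements by those of its weight components which contribute to its initial form. The resulting elements $p_l$ lie in $I$ by Subsect.~\ref{sss:components}. Their initial forms still generate the ideal of initial forms, so the $p_l$ generate $I$. Each $p_l$ involves a monomial of degree $\le d$, so its weight lies in $[-cd,cd]$.
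\end{proof}

\subsubsection{The scheme $\wh\BX_R$}
Let $\fM\subset A$ be the maximal ideal generated by $\fm$, $\tau_1$, and $\tau_2$. The $\fM$-adic completion of $A$ is
\[
\wh A=R[[\tau_1,\tau_2]]/(\tau_1\tau_2-t).
\]
Put $\wh\BX_R:=\Spec\wh A$. For $j\ge|i|$, the weight $i$ part of $\fM^j$ lies between $\fm^je_i$ and $\fm^{\lfloor(j-|i|)/2\rfloor}e_i$. Since $R$ is complete, \emph{the weight $i$ part of $\wh A$ is $Re_i$.}

The finite $R$-algebra $C$ is local, because $\Spec C/\fm C=\BB_0$. So it is complete, and $C=\wh A/(\tau_1^n-\tau_2^n)$. Thus the embedding of $\BB_R$ factors as
\[
\BB_R\hookrightarrow\wh\BX_R\to\BX_R.
\]

\subsection{Proof of Theorem~\ref{t:main} modulo Proposition~\ref{p:extension}}
The bijectivity of \eqref{e:goal} follows from the next two propositions.

\begin{prop}\label{p:formal}
If $n\ge cd$, then every $\mu_{2n}$-equivariant morphism $g:\BB_R\to Z$ extends uniquely to a $k^\times$-equivariant morphism $\hat f:\wh\BX_R\to Z$.
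\end{prop}

\begin{prop}\label{p:extension}
Every $k^\times$-equivariant morphism $\hat f:\wh\BX_R\to Z$ comes from a unique $\Gm$-equivariant morphism $f:\BX_R\to Z$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:formal}]
Let $z\in Z(k)$ be the image of the closed point of $\BB_R$. Its stabilizer contains $\mu_{2n}$, and $2n>c$. So $z$ is $\Gm$-fixed by Lemma~\ref{l:constants}(i). Present $\wh\CO_z$ as in Lemma~\ref{l:presentation}, and let $w_j,v_l\in[-n,n]$ be the weights of $x_j$ and $p_l$.

By Subsect.~\ref{sss:local}, $g$ is given by a local homomorphism $\psi:\wh\CO_z\to C$. Equivariance of $g$ implies that $\psi(x_j)\in C_{\bar w_j}$, as one sees modulo each power of the maximal ideal of $C$. We must show that $\psi$ has a unique $k^\times$-equivariant lift $\varphi:\wh\CO_z\to\wh A$.

By Lemma~\ref{l:basis}, $\psi(x_j)$ has exactly one preimage $\xi_j\in Re_{w_j}$. An equivariant lift must send $x_j$ to $\xi_j$, which proves uniqueness. The $\xi_j$ lie in the maximal ideal of $\wh A$, so $x_j\mapsto\xi_j$ defines an equivariant homomorphism $k[[x_1,\dots,x_r]]\to\wh A$. It sends $p_l$ to an element of $Re_{v_l}$ whose image in $C$ is zero. By Lemma~\ref{l:basis} again, this element is zero. So the homomorphism factors through $\wh\CO_z$, and we get $\varphi$.
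\end{proof}

\section{Proof of Proposition~\ref{p:extension}}\label{s:extension}

\subsection{A rigidity lemma}
The next lemma lets us compare morphisms to $Z$ without assuming that $Z$ is separated.

\begin{lem}\label{l:rigidity}
Let an abstract group $\Gamma$ act on $Z$ and on a Noetherian $k$-scheme $W$. Suppose that a point $w\in W$ lies in every non-empty $\Gamma$-stable closed subset. If two $\Gamma$-equivariant morphisms $W\to Z$ agree on $\Spec\CO_{W,w}/\fm_w^j$ for all $j$, then they are equal.
\end{lem}

\begin{proof}
Their equalizer $E\to W$ is a monomorphism of finite type. It has a section over each $\Spec\CO_{W,w}/\fm_w^j$, so it is an isomorphism over each of these schemes. Hence it is \'etale at the point over $w$. An \'etale monomorphism is an open embedding, so the two morphisms agree near $w$. The largest open subscheme on which they agree is $\Gamma$-stable and contains $w$. Its complement is therefore empty.
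\end{proof}

Put $R_j:=R/\fm^j$. In $\wh A[\tau_1^{-1}]$ the element $\tau_2=t/\tau_1$ is nilpotent modulo $\fm^j$, so
\begin{equation}\label{e:Laurent}
\wh A[\tau_1^{-1}]/\fm^j\wh A[\tau_1^{-1}]=R_j((\tau_1)).
\end{equation}
This is an Artinian local ring with residue field $k((\tau_1))$. Its subring of $k^\times$-invariants is $R_j$.

\begin{lem}\label{l:three}
The hypothesis on $w$ in Lemma~\ref{l:rigidity} holds in the following cases:
\begin{enumerate}
\item[(a)] $W=\BX_R$, $\Gamma=k^\times$, and $w=\fM$;
\item[(b)] $W=\Gm\times\BX_R=\Spec A[\lambda^{\pm1}]$, $\Gamma=k^\times\times k^\times$ acting factor by factor, and $w=\fM[\lambda^{\pm1}]$;
\item[(c)] $W=\Spec\wh A[\tau_1^{-1}]$, $\Gamma=k^\times$, and $w=\fm\wh A[\tau_1^{-1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ be the radical ideal of a stable closed subset which misses $w$. In case (c), replace $I$ by its preimage in $\wh A$. Choose $a\in I$ not vanishing at $w$, and expand it in terms of the form $re_i$, or $r\lambda^le_i$ in case (b), with $r\in R$. These terms belong to distinct characters of $\Gamma$, so each of them lies in $I$; in case (c) this is Subsect.~\ref{sss:components}.

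Since $a(w)\ne0$, there is a term with $r\in R^\times$ and with $i=0$ in cases (a) and (b), or $i\ge0$ in case (c). This term is invertible on $W$. So the closed subset is empty.
\end{proof}

\subsection{Formal gluing}
We will use the following theorem of Moret-Bailly \cite[Th\'eor\`eme 1.2]{MB}, which we state only for Noetherian affine schemes.

\begin{thm}\label{t:MB}
Let $S'\to S$ be a flat morphism of Noetherian affine $k$-schemes which is an isomorphism over a closed subscheme $T\subset S$. Put $U:=S-T$ and $U':=U\times_SS'$. Then for every algebraic $k$-space $Z$ the map
\[
Z(S)\to Z(S')\times_{Z(U')}Z(U)
\]
is bijective.
\end{thm}

It applies to $\wh\BX_R\to\BX_R$, with $T=\Spec R/(t)$ defined by $\tau_1=\tau_2=0$. In this case $U$ is the union of $\Spec A[\tau_1^{-1}]$ and $\Spec A[\tau_2^{-1}]$, which meet along $\Spec A[t^{-1}]$.

\subsection{End of the proof}
Uniqueness of $f$ follows from Lemmas \ref{l:rigidity} and \ref{l:three}(a). We construct $f$ in three steps.

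\medskip

\noindent{\bf Step 1.} \emph{There are $z_1,z_2\in Z(R)$ such that}
\begin{equation}\label{e:orbits}
\hat f=\tau_1\cdot z_1\ \text{ on }\Spec\wh A[\tau_1^{-1}],\qquad
\hat f=\tau_2^{-1}\cdot z_2\ \text{ on }\Spec\wh A[\tau_2^{-1}].
\end{equation}

By symmetry it suffices to find $z_1$. Put $W:=\Spec\wh A[\tau_1^{-1}]$, view $\tau_1$ as an element of $\Gm(W)$, and set $h:=\tau_1^{-1}\cdot\hat f\in Z(W)$. Since $\hat f$ is $k^\times$-equivariant, $h$ is $k^\times$-invariant. Let $h_j$ be its restriction to $\Spec R_j((\tau_1))$, see \eqref{e:Laurent}.

The field-valued point $h_1$ factors through a locally closed affine subscheme $\Spec P\subset Z$, by Subsect.~\ref{sss:spaces}. By invariance, the homomorphism $P\to k((\tau_1))$ takes values in $k$. So $h_1$ factors through a point $y\in Z(k)$.

By Subsect.~\ref{sss:local}, each $h_j$ now corresponds to a unique local homomorphism $\wh\CO_y\to R_j((\tau_1))$. By invariance, this homomorphism takes values in $R_j$. In the limit we obtain $\wh\CO_y\to R$, and hence a point $z_1\in Z(R)$. The morphism $h$ and the pullback of $z_1$ to $W$ are both invariant, and they agree on every $\Spec R_j((\tau_1))$. They are equal by Lemmas \ref{l:rigidity} and \ref{l:three}(c), applied with the trivial action of $\Gamma$ on $Z$.

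\medskip

\noindent{\bf Step 2.} \emph{The morphism $\hat f$ comes from a $k^\times$-equivariant morphism $f:\BX_R\to Z$.}

By \eqref{e:orbits}, the equality $t\cdot z_1=z_2$ holds over $\wh A[t^{-1}]$. The homomorphism $R\to\wh A$ is flat and local, hence faithfully flat. So the equality holds over $R[t^{-1}]$. This means that the morphisms
\[
\tau_1\cdot z_1:\Spec A[\tau_1^{-1}]\to Z,\qquad \tau_2^{-1}\cdot z_2:\Spec A[\tau_2^{-1}]\to Z
\]
agree on $\Spec A[t^{-1}]$. They define an equivariant morphism $U\to Z$, which agrees with $\hat f$ on $U'$ by \eqref{e:orbits}. Theorem~\ref{t:MB} glues it with $\hat f$ to a morphism $f:\BX_R\to Z$. By the injectivity in that theorem, $f$ commutes with every element of $k^\times$.

\medskip

\noindent{\bf Step 3.} \emph{The morphism $f$ is $\Gm$-equivariant.}

We have to compare the two morphisms $\Gm\times\BX_R\to Z$ given by
\[
(\lambda,x)\mapsto f(\lambda x),\qquad(\lambda,x)\mapsto\lambda f(x).
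\]
By Step 2, both are equivariant for $k^\times\times k^\times$, where $(a,b)$ acts on $Z$ as $ab$. The point $z:=f(\fM)$ is fixed by the infinite group $k^\times$, so its stabilizer is $\Gm$. For each $j$ the homomorphism $\wh\CO_z/\fm_z^j\to A/\fM^j$ induced by $f$ commutes with $k^\times$, so it preserves the gradings. Hence the two morphisms agree on $\Gm\times\Spec A/\fM^j$. They are equal by Lemmas \ref{l:rigidity} and \ref{l:three}(b).

\medskip

This proves Proposition~\ref{p:extension}, and with it Theorems \ref{t:main} and \ref{t:Drinfeld}. \qed

\end{document}
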